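\documentclass[12pt]{amsart}

\title{Periodic modules over hierarchical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\HH}{{\scriptstyle\mathbf{H}}}
\newcommand{\LH}{{\scriptstyle\mathbf{LH}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\FF}{\mathfrak{F}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}

\begin{document}

\begin{abstract}
Emmanouil and Talelli have determined when all acyclic complexes of
projective $kG$-modules are contractible, for groups $G$ built from
finite groups by means of the operations $\LH$ and $\Phi$. We give a
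short and self-contained proof of their theorem. It consists of one
induction along the hierarchy, applied to the direct sum of the kernels
of the complex, and involves neither cofibrant modules nor cotorsion
pairs. The hierarchy may be defined either over the coefficient ring $k$
or over $\Z$. The versions for flat and injective modules are also
obtained.
\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

\noindent
A cyclic group $F=\langle t\rangle$ of prime order $p$ acts freely on the
circle by rotations. Splicing together copies of the cellular chain
complex, with coefficients in a commutative ring $k$, one obtains a doubly
infinite acyclic complex of free $kF$-modules
\[ \mathbf{W}:\quad \cdots \longrightarrow kF \xrightarrow{\,t-1\,} kF
   \xrightarrow{\,1+t+\cdots+t^{p-1}\,} kF \xrightarrow{\,t-1\,} kF
   \longrightarrow \cdots , \]
which is not contractible unless $p$ is invertible in $k$. By inducing up,
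torsion in a group $G$ thus gives rise to non-contractible acyclic
complexes of projective $kG$-modules. Such complexes may also be induced
from the ring $k$ itself.

Emmanouil and Talelli \cite{ET26} have shown that, for a very large class
of groups, these are the only two obstructions to contractibility. Their
class $\overline{\FF}(k)$ is generated from the finite groups by
Kropholler's operation $\LH$ \cite{Kr} and by the projective and flat forms
of Talelli's operation $\Phi$ \cite{T}, which depend on $k$. They write
$\overline{\FF}$ for $\overline{\FF}(\Z)$. The purpose of this paper is to
give a direct proof of their theorem, in the following form.

\medskip

\noindent
{\bf Theorem.}
{\em Let $k$ be a commutative ring and let $G$ be a group in
$\overline{\FF}(k)$ or in $\overline{\FF}$. Then the following are
equivalent:

(i) All finite subgroups of $G$ have order invertible in $k$, and all
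acyclic complexes of projective $k$-modules are contractible.

(ii) All acyclic complexes of projective $kG$-modules are contractible.}

\medskip

\noindent
The result is stated for $\overline{\FF}$ in the Introduction of
\cite{ET26} and proved for $\overline{\FF}(k)$ in
\cite[Theorem 2.6]{ET26}. We treat both classes, for every $k$.

The proof in \cite{ET26} rests on three results of Emmanouil and Ren
\cite{ER1} about Benson's cofibrant modules \cite{Ben}. These modules form
the left half of a cotorsion pair cogenerated by a set; the right half is
detected on finite subgroups; and, under (i), the kernels of acyclic
complexes of projectives are cofibrant. Each of the last two results needs
its own induction along the hierarchy. The kernels are then exhibited as
summands of transfinite extensions of modules induced from finite
subgroups. For parallel results on Gorenstein projective modules, and on
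detecting projectivity on finite subgroups, see \cite{DG,ER2,ET25,Ke}.

We neither use nor recover this description of the kernels. Their direct
sum $M$ is its own syzygy, so it is projective as soon as it has finite
flat dimension, by a theorem of Benson and Goodearl \cite{BG}. Each
operation of the hierarchy leads at once from projectivity over subgroups
to finite flat dimension over the group, and this is the whole proof. The
Benson-Goodearl theorem, which holds over any ring, is the only ingredient
that is not textbook material; we include a short proof of it.

The individual devices are known. The passage from a complex to the sum of
its kernels is that of Christensen and Holm \cite[Proposition 7.6]{CH}.
Bounding a dimension by means of a cellular chain complex, and removing
the bound by shifting along an acyclic complex, is the method of Dembegioti
and Talelli \cite{DT}; it is combined with $\Phi$ in
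\cite[Theorem 3.3]{ET25} and \cite[Proposition A.4]{ET26}, which are the
arguments closest to ours. The use of flatness and of \cite{BG} to deal
with $\LH$ goes back to the work of Aljadeff and Meir on Moore's
conjecture \cite{AM}; see also \cite[\S 5]{ER2}. What we add is the
observation that these devices suffice when applied to $M$ itself, together
with the change of coefficients that handles $\overline{\FF}$.

After the preliminary Section 1, the Theorem is proved in Section 2.
Section 3, which is not needed for that proof, supplies the flat and
injective versions given in \cite{ET26}. Appendix A contains the proof of
the Benson-Goodearl theorem.

\medskip

\noindent
{\em Notations and terminology.}
Throughout, $k$ is a commutative ring and $R$ is an arbitrary ring with
unit. Modules are left modules, unless we say otherwise, and $\pd$ and
$\fd$ stand for projective and flat dimension. A $kG$-module is
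{\em projective over} a subgroup $H \subseteq G$ if its restriction to $kH$
is projective. Group classes are isomorphism-closed and include the
trivial group.

\section{Preliminaries}

\noindent
This Section fixes the definition of the hierarchy and isolates the
projectivity criterion that drives the induction.

\medskip

\noindent
{\sc I.\ The hierarchy.}
Let $\CC$ be a group class and put $\HH_0\CC=\CC$. For an ordinal
$\alpha>0$, a group lies in $\HH_\alpha\CC$ if it acts cellularly on a
finite dimensional contractible CW-complex with all cell stabilizers in
$\bigcup_{\beta<\alpha}\HH_\beta\CC$. The union of all the classes
$\HH_\alpha\CC$ is $\HH\CC$. A group lies in $\LH\CC$ if each of its
finitely generated subgroups is contained in an $\HH\CC$-subgroup.

Let $\Lambda$ be a commutative ring. A group $G$ lies in
$\Phi(\Lambda)\CC$ if a $\Lambda G$-module has finite projective dimension
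whenever its projective dimensions over the $\CC$-subgroups of $G$ have a
common finite bound. Using flat or injective dimension instead, we get
$\Phi(\Lambda)_{flat}\CC$ and $\Phi(\Lambda)_{inj}\CC$. As in
\cite[\S 1.I]{ET26}, let $\FF(\Lambda)_0$ be the class of finite groups,
put
\[ \FF(\Lambda)_{\alpha+1}=\LH\FF(\Lambda)_\alpha \cup
   \Phi(\Lambda)\FF(\Lambda)_\alpha \cup
   \Phi(\Lambda)_{flat}\FF(\Lambda)_\alpha \]
and take unions at limit ordinals. The union of all these classes is
$\overline{\FF}(\Lambda)$. The same recursion with the two operations
$\LH$ and $\Phi(\Lambda)_{inj}$ yields the class $\widehat{\FF}(\Lambda)$.

\medskip

\noindent
{\sc II.\ Periodic modules.}
We call an $R$-module $M$ {\em periodic} if there is an exact sequence
\begin{equation}\label{per}
 0 \longrightarrow M \longrightarrow P \longrightarrow M \longrightarrow 0
\end{equation}
with $P$ projective. A periodic $kG$-module remains periodic upon
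restriction to a subgroup.

Let $\mathbf{P}$ be an acyclic complex of projective modules with kernels
$Z_n$, and put $Z(\mathbf{P})=\bigoplus_n Z_n$. Adding up the exact
sequences $0 \to Z_n \to P_n \to Z_{n-1} \to 0$, we see that
$Z(\mathbf{P})$ is periodic. The complex $\mathbf{P}$ is contractible if
and only if all these sequences split, i.e.\ if and only if
$Z(\mathbf{P})$ is projective.

The next result is \cite[Theorem 2.5]{BG}; see Appendix A for a proof.

\begin{Theorem}[Benson-Goodearl]\label{BG}
Over any ring, a flat periodic module is projective.
\end{Theorem}

\begin{Corollary}\label{crit}
Let $M$ be a periodic $R$-module. If for each right $R$-module $N$ there
is an $n \geq 1$ with $\Tor_n^R(N,M)=0$, then $M$ is projective. In
particular, $M$ is projective if $\fd_RM<\infty$.
\end{Corollary}

\noindent
{\em Proof.}
By (\ref{per}), we have $\Tor^R_{n+1}(N,M) \simeq \Tor^R_n(N,M)$ for all
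$n \geq 1$. Hence $\Tor_1^R(N,M)=0$ for all $N$, and Theorem \ref{BG}
applies. \hfill $\Box$

\section{Acyclic complexes of projective modules}

\noindent
In this Section, we carry the projectivity of a periodic module up the
hierarchy and deduce the Theorem. Case (d) below is needed only for the
class $\overline{\FF}$.

\begin{Proposition}\label{step}
Let $\CC$ be a group class and $M$ a periodic $kG$-module, which is
projective over every $\CC$-subgroup of $G$. Then $M$ is projective in
each of the following cases:

(a) $G \in \HH\CC$,

(b) $G \in \LH\CC$,

(c) $G \in \Phi(k)\CC \cup \Phi(k)_{flat}\CC$,

(d) $G \in \Phi(\Z)\CC \cup \Phi(\Z)_{flat}\CC$.
\end{Proposition}

\noindent
{\em Proof.}
The hypotheses on $M$ pass to subgroups of $G$. In each case we verify the
criterion of Corollary \ref{crit}. Let $N$ be a right $kG$-module and
$\mathbf{Q} \to M$ a projective resolution over $kG$.

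(a) We use induction on an ordinal $\alpha$ with $G \in \HH_\alpha\CC$; the
case $\alpha=0$ holds by hypothesis. If $\alpha>0$, then $G$ acts on a
finite dimensional contractible CW-complex $X$ such that, by induction, $M$
is projective over every cell stabilizer $G_\sigma$. The augmented cellular
chain complex of $X$ is $\Z$-split exact, so $C_*(X) \otimes_\Z M$, with
the diagonal action, is a resolution of $M$ of finite length. Its terms are
direct sums of modules $\ind_{G_\sigma}^G(\Z_\sigma \otimes_\Z M)$, where
$\Z_\sigma$ is the orientation character of $\sigma$; cf.\
\cite[Chapter III, \S 5]{Br}. Twisting by a sign character and inducing
both preserve projectivity, and hence $\pd_{kG}M \leq \dim X$.

(b) Each finitely generated subgroup $L \subseteq G$ lies in an
$\HH\CC$-subgroup, so $M$ is projective over $L$ by (a). These subgroups
form a directed system with union $G$, whence
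$N \otimes_{kG}\mathbf{Q}=\varinjlim_L N \otimes_{kL}\mathbf{Q}$. Taking
homology, we get
\[ \Tor_1^{kG}(N,M)=\varinjlim\nolimits_L \Tor_1^{kL}(N,M)=0 . \]

(c) Here $\fd_{kG}M<\infty$, by the definition of the two classes.

(d) For a subgroup $H \subseteq G$ and a $kH$-module $V$, let $H$ act on
$N \otimes_kV$ by $h(x \otimes v)=xh^{-1} \otimes hv$. The $\Z H$-module
$N \otimes_k kH=\bigoplus_{h \in H}N \otimes h$ is induced from the abelian
group $N$. Since $\pd_\Z N \leq 1$, passing to sums and summands and using
Shapiro's lemma gives, for any projective $kH$-module $V$,
\begin{equation}\label{induced}
 \pd_{\Z H}(N \otimes_kV) \leq 1 \quad\mbox{and}\quad
 H_n(H,N \otimes_kV)=0 \;\mbox{ for } n>0 .
\end{equation}
In particular, $\pd_{\Z H}(N \otimes_kM) \leq 1$ for all $\CC$-subgroups
$H$, so that $\fd_{\Z G}(N \otimes_kM)<\infty$ by the assumption on $G$.
As $\CC$ contains the trivial group, $M$ is $k$-projective and the
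resolution $\mathbf{Q} \to M$ is $k$-split. Thus $N \otimes_k\mathbf{Q}$
is a resolution of $N \otimes_kM$, and by (\ref{induced}) it may be used to
compute the homology of $G$. Its complex of coinvariants is
$N \otimes_{kG}\mathbf{Q}$. Hence
$\Tor_n^{kG}(N,M) \simeq H_n(G,N \otimes_kM)$, which vanishes for large
$n$. \hfill $\Box$

\begin{Corollary}\label{detect}
Let $G \in \overline{\FF}(\Lambda)$, where $\Lambda=k$ or $\Lambda=\Z$. A
periodic $kG$-module $M$ that is projective over every finite subgroup of
$G$ is projective.
\end{Corollary}

\noindent
{\em Proof.}
We use induction on the least $\alpha$ with $G \in \FF(\Lambda)_\alpha$. If
$\alpha=0$, then $G$ is finite. Otherwise $\alpha=\beta+1$, and $M$ is
projective over all $\FF(\Lambda)_\beta$-subgroups by induction. Now apply
Proposition \ref{step} with $\CC=\FF(\Lambda)_\beta$. \hfill $\Box$

\medskip

\noindent
{\em Proof of the Theorem.}
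(i)$\rightarrow$(ii): Let $\mathbf{P}$ be an acyclic complex of projective
$kG$-modules. Its terms are $k$-projective, so it has a $k$-linear
contraction $s$. For a finite subgroup $F \subseteq G$, the average
$|F|^{-1}\sum_{g \in F}gsg^{-1}$ is a $kF$-linear contraction. Hence the
periodic module $Z(\mathbf{P})$ is projective over every finite subgroup.
By Corollary \ref{detect} it is projective, and so $\mathbf{P}$ is
contractible.

(ii)$\rightarrow$(i): As in \cite[Lemma 2.1]{ET26}, condition (ii) passes
to any subgroup $F \subseteq G$: an acyclic complex $\mathbf{P}$ of
projective $kF$-modules is a summand, over $kF$, of the contractible
complex $\ind_F^G\mathbf{P}$. The case $F=1$ is the assertion about $k$. If
a prime $p$ divides the order of a finite subgroup, take $F$ cyclic of
order $p$. Then the complex $\mathbf{W}$ of the Introduction is
contractible, so that
\[ k \otimes_{kF}\mathbf{W}:\quad \cdots \longrightarrow k
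   \xrightarrow{\;0\;} k \xrightarrow{\;p\;} k \xrightarrow{\;0\;} k
   \longrightarrow \cdots \]
is acyclic. Thus $p$ is invertible in $k$. \hfill $\Box$

\section{Acyclic complexes of flat or injective modules}

\noindent
We now turn to the two companions of the Theorem. In
\cite[Theorem 2.6]{ET26} there is a third equivalent condition: all acyclic
complexes of flat $kG$-modules are pure acyclic, i.e.\ have flat kernels.
Its equivalence with (ii) is a known fact about arbitrary rings; cf.\
\cite[Corollary 2.2]{ET25}. We give a direct argument, in which the complex
$\mathbf{X}$ is constructed as in Neeman's work \cite{N}.

\begin{Proposition}\label{flat}
All acyclic complexes of projective $R$-modules are contractible if and
only if all acyclic complexes of flat $R$-modules are pure acyclic.
\end{Proposition}

\noindent
{\em Proof.}
For the ``if'' part, apply Theorem \ref{BG} to $Z(\mathbf{P})$. Conversely,
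let $\mathbf{F}$ be an acyclic complex of flat modules and
$K=\ker(d:F_0 \to F_{-1})$. By shifting, it suffices to show that $F_0/K$
is flat, i.e.\ that $K \cap JF_0 \subseteq JK$ for every right ideal $J$.
So let $z=\sum_{i=1}^m r_ix_i \in K$, with $r_i \in J$ and $x_i \in F_0$.

Let $X_0$ be free on $e_1,\ldots,e_m$, define $\pi_0:X_0 \to F_0$ by
$\pi_0e_i=x_i$ and put $w=\sum r_ie_i$. A map from a finitely presented
module to a flat module factors through a finitely generated free module
\cite[\S 4]{L}. Hence the map induced by $d\pi_0$ factors as
$X_0/Rw \to X_{-1} \xrightarrow{\pi_{-1}} F_{-1}$, with $X_{-1}$ finitely
generated and free. We next factor the map
$\mathrm{coker}(X_0 \to X_{-1}) \to F_{-2}$ induced by $d\pi_{-1}$, and so
on. This gives a complex of free modules
$\mathbf{X}=(X_0 \to X_{-1} \to \cdots)$, in which $w$ is a cycle, and a
chain map $\pi:\mathbf{X} \to \mathbf{F}$.

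For each cycle $c$ of $\mathbf{X}$, adjoin a new basis element with
boundary $c$, and map it to an element of $\mathbf{F}$ with boundary
$\pi c$. Repeating this countably many times and taking the union, we
extend $\pi$ to an acyclic complex of free modules. By assumption, the
latter has a contraction $s$. Then $w=dsw$, and hence
$z=\pi w=\sum r_i\,d\pi se_i \in JK$. \hfill $\Box$

\medskip

\noindent
The injective version is \cite[Theorem 3.4]{ET26}. Only case (b) of
Proposition \ref{step} fails to dualize. In its place we use the standard
filtration argument, as in \cite[Proposition A.4]{ET26}.

\begin{Theorem}
For $G \in \widehat{\FF}(k)$, the Theorem of the Introduction holds with
``injective'' in place of ``projective''.
\end{Theorem}

\noindent
{\em Proof.}
(i)$\rightarrow$(ii): Let $M$ be the product of the kernels of an acyclic
complex of injective $kG$-modules; we must show that $M$ is injective.
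There is an exact sequence $0 \to M \to I \to M \to 0$ with $I$ injective,
so $M$ is injective over any subgroup over which it has finite injective
dimension. By averaging, $M$ is injective over all finite subgroups. We
climb the hierarchy as in Section 2. The step for $\Phi(k)_{inj}$ is
immediate, and in case (a) we use the finite injective resolution
$\Hom_\Z(C_*(X),M)$ of $M$.

It remains to show that $M$ is injective over a subgroup $H$, if it is
injective over all finitely generated subgroups of $H$. We use induction on
the least cardinality $\kappa$ of a generating set
$\{g_\mu:\mu<\kappa\}$ of $H$, and may assume that $\kappa$ is infinite.
Let $N$ be a $kH$-module. For $\lambda \leq \kappa$, put
\[ H_\lambda=\langle g_\mu:\mu<\lambda\rangle, \quad
   N_\lambda=kH \otimes_{kH_\lambda}N, \quad
   T_\lambda=\ker(N_0 \to N_\lambda) . \]
By induction and Shapiro's lemma, $\Ext^n_{kH}(N_\lambda,M)=0$ for $n>0$
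and $\lambda<\kappa$. As $T_{\lambda+1}/T_\lambda$ is the kernel of the
surjection $N_\lambda \to N_{\lambda+1}$, we get
$\Ext^1_{kH}(T_{\lambda+1}/T_\lambda,M)=0$ for $\lambda<\kappa$. By Eklof's
lemma \cite[Theorem 7.3.4]{EJ}, the vanishing of $\Ext^1_{kH}(-,M)$ passes
from the successive quotients of a continuous chain starting at $0$ to its
union; so $\Ext^1_{kH}(T_\kappa,M)=0$. Since $N=N_0/T_\kappa$, it follows
that $\Ext^2_{kH}(N,M)=0$. Thus $M$ has injective dimension at most $1$
over $H$, and is therefore injective over $H$.

(ii)$\rightarrow$(i): Using coinduction in place of induction, we see that
(ii) passes to subgroups, in particular to the trivial one. For a subgroup
$F$ of prime order $p$, the acyclic complex of injective $kF$-modules
$\Hom_\Z(\mathbf{W},\mathbb{Q}/\Z)$ is then contractible. Hence its complex
of invariants $\Hom_\Z(k \otimes_{kF}\mathbf{W},\mathbb{Q}/\Z)$ is acyclic.
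So $k \otimes_{kF}\mathbf{W}$ is acyclic and $p$ is invertible in $k$.
\hfill $\Box$

\appendix

\section{Flat periodic modules}

\noindent
To keep the paper self-contained, we prove the theorem of Benson and
Goodearl. The argument combines Villamayor's flatness criterion
\cite[\S 4]{L} with a reduction to countable sets in the manner of
Kaplansky \cite{Ka}. It is a condensed variant of the proofs in \cite{BG}
and \cite[Theorem 8.6]{N}.

\medskip

\noindent
{\em Proof of Theorem \ref{BG}.}
Consider the sequence (\ref{per}) with $M$ flat. By Eilenberg's trick,
there is a free module $E$ such that $P \oplus E$ is free. Adding the split
sequence $0 \to E \to E \oplus E \to E \to 0$ to (\ref{per}), we may assume
that $P$ is free, with basis $B$. Let $d$ be the composite $P \to M \to P$,
so that $\ker d=\mathrm{im}\,d=M$. It suffices to find an endomorphism $s$
of $P$ with $ds+sd=1$, for then $ds$ is a retraction of $P$ onto $M$.

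We first note that
\begin{equation}\label{local}
 \mbox{for each $z \in M$ there is an endomorphism $u$ of $P$ with
 $duz=z$.}
\end{equation}
Indeed, write $z=\sum r_ib_i$ with distinct $b_i \in B$ and let
$J=\sum r_iR$. Since $P/M$ is flat, we have $z \in M \cap JP=JM$. Hence
$z=\sum r_i\,dy_i$ for some $y_i \in P$, and any $u$ with $ub_i=y_i$ will
do.

Consider the pairs $(S,s)$, where $S \subseteq B$ spans a $d$-invariant
submodule $RS$ and $s:RS \to P$ is a linear map with $dsx+sdx=x$ for all
$x \in RS$. By Zorn's lemma, there is a pair $(S,s)$ which is maximal under
extension. Suppose that there exists $b \in B \setminus S$. As the image
under $d$ of a basis element involves only finitely many basis elements,
$b$ lies in a countable set $T=\{t_1,t_2,\ldots\} \subseteq B$ (repetitions
allowed) such that $RT$ is $d$-invariant. Let $x_1,x_2,\ldots$ be the
sequence $dt_1,t_1,dt_2,t_2,\ldots$

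We construct endomorphisms $s_0,s_1,\ldots$ of $P$, such that
$f_n=1-ds_n-s_nd$ vanishes on $RS$ and on $x_1,\ldots,x_n$. Note that any
map of this form commutes with $d$. Let $s_0$ be any extension of $s$ to
$P$. Given $s_{n-1}$, the element $z=f_{n-1}x_n$ lies in $M$, because
$dx_n$ is either $0$ or $x_{n-1}$. Choose $u$ for $z$ as in (\ref{local})
and put $s_n=s_{n-1}+uf_{n-1}$. Then
\[ f_n=(1-du-ud)f_{n-1} \]
vanishes on $x_n$ and on the kernel of $f_{n-1}$, as required.

Each $x \in R(S \cup T)$ satisfies $f_nx=0$ for all large $n$, so the
sequence $(s_nx)_n$ is eventually constant; it is constant if $x \in RS$.
The eventual values define an extension $s'$ of $s$ to $R(S \cup T)$ with
$ds'x+s'dx=x$. This contradicts maximality, and hence $S=B$. \hfill $\Box$

\end{document}
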